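\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\begin{document}

\title{Optimal Quantum Metrology with Anisotropic Heisenberg Spins under Intrinsic Decoherence: Exact Limits from Two to $N$ Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the best precision with which a uniform magnetic field $b$ or a Dzyaloshinskii--Moriya (DM) coupling $D_z$ can be estimated from the free evolution of Heisenberg spins under Milburn decoherence of strength $\gamma$. The quantum Fisher information (QFI) is maximized over all couplings and all probe states, including states entangled with an ancilla. For two qubits and $\lambda=b$ or $D_z$, the maximum is exactly $16t^2e^{-s}+16\gamma t\,s/(e^s-1)$ whenever $s=16\gamma\lambda^2t\le\ln(5/3)$. At long times it is $4(t^2+\gamma t)+O(1)$, and one Hamiltonian with one probe attains the leading term for both parameters. For $N$ spins in a nonzero field, the optimum over all time-reversal-invariant interactions is $4(N-1)^2t^2+O(t^{3/2})$, compared with $4N^2t^2$ without decoherence. Intrinsic decoherence therefore costs exactly one spin. We also obtain the exact long-time coefficient for the DM coupling of an open chain of any length and find no loss when the length is odd. The optimal schemes need no pulses, feedback or error correction.
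\end{abstract}

\maketitle

\section{Introduction}

Quantum metrology uses coherence and entanglement to measure fields, frequencies and couplings more precisely than independent particles allow \cite{GLM}. Its central quantity is the quantum Fisher information (QFI) \cite{BC}, which can grow quadratically with both the interrogation time and the particle number \cite{Boixo}. Noise usually removes this Heisenberg scaling, as shown by bounds based on purification \cite{FI,Escher1,Escher2,DKG,Riberi}. The scaling can sometimes be recovered through error correction \cite{DCS,Zhou} or decoherence-free subspaces \cite{Roos,Dorner}, and Liu and Yang have given a sufficient spectral condition for quadratic growth without active control \cite{LY}.

Interacting spins are natural sensors because their couplings can be used to shape the response \cite{OA,Puig}. Puig \emph{et al.} studied the design of such couplings for unitary dynamics, steady states and the transient between them, and bounded the QFI of a completely energy-dephased state in terms of the smallest level spacing \cite{Puig}. The work closest to ours is that of Singh, Peng, Zhu and Khalid \cite{Singh}, who considered two XYZ spins with a Dzyaloshinskii--Moriya (DM) term under Milburn's intrinsic decoherence \cite{Milburn}. They scanned one exchange coupling and a one-parameter family of probes numerically for $t\le5$. They found that tuning improves the estimation of the field and of the DM coupling, and concluded that no common setting is optimal for the two tasks. To our knowledge, the optimum over all couplings and probes has not been determined for this noise model, even for two spins.

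Here we treat that optimization analytically. For two spins we find the exact global optimum in a time window that contains $t\le5$ at the working point of Ref.~\cite{Singh}, and we find the long-time optimum up to a bounded term. The conflict between the two tasks disappears once all exchange couplings are allowed to vary. We then obtain the exact long-time coefficient for any number of spins. The main new ingredient is an upper bound that follows from an antiunitary symmetry and holds uniformly in the interactions, however strong or finely tuned they are.

Section II introduces the model and the decoherence channel. Section III defines the optimization problem and collects the tools. Section IV states and derives the results and discusses them in terms of quantum resources. Section V concludes.

\section{Model Hamiltonian and Intrinsic Decoherence}

We take an open chain of $N\ge2$ spins,
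\begin{equation}
H=\sum_{j=1}^{N-1}\sum_{\alpha=x,y,z}J_\alpha\,\sigma_\alpha^{(j)}\sigma_\alpha^{(j+1)}+D_zG_D+b\,G_b ,
\label{H}
\end{equation}
where $\sigma_z|0\rangle=|0\rangle$ and
\begin{equation}
G_b=\sum_{j=1}^N\sigma_z^{(j)},\qquad
G_D=\sum_{j=1}^{N-1}\left(\sigma_x^{(j)}\sigma_y^{(j+1)}-\sigma_y^{(j)}\sigma_x^{(j+1)}\right).
\end{equation}
The unknown parameter $\lambda\neq0$ is either $b$ or $D_z$, and we write $H=H_0+\lambda G$.

For $N=2$ this is the model of Ref.~\cite{Singh}. It splits into two blocks,
\begin{equation}
H_{\{00,11\}}=J_z+(J_x-J_y)\sigma_x+2b\,\sigma_z,\qquad
H_{\{01,10\}}=-J_z+(J_x+J_y)\sigma_x-2D_z\sigma_y ,
\label{blocks}
\end{equation}
where the Pauli matrices now act within a block. The energies are $J_z\pm\Omega_1$ and $-J_z\pm\Omega_2$, with
\begin{equation}
\Omega_1=\sqrt{4b^2+(J_x-J_y)^2},\qquad \Omega_2=\sqrt{4D_z^2+(J_x+J_y)^2}.
\end{equation}

For every $N$ and for both parameters there is an antiunitary operator $\Theta$ such that
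\begin{equation}
\Theta H_0\Theta^{-1}=H_0,\qquad \Theta G\Theta^{-1}=-G .
\label{sym}
\end{equation}
For $\lambda=b$ it is time reversal, which changes the sign of every Pauli matrix. For $\lambda=D_z$ it is complex conjugation in the computational basis, since only the DM term is imaginary. The spectrum of $G$ is thus symmetric about zero. We denote its two largest eigenvalues, counted with multiplicity, by $g_1\ge g_2$, so that $\|G\|=g_1$, and we set
\begin{equation}
\Delta=g_1+g_2 .
\end{equation}

The state obeys the Milburn equation \cite{Milburn} with a known $\gamma>0$,
\begin{equation}
\frac{d\rho}{dt}=\mathcal L\rho=-i[H,\rho]-\frac\gamma2[H,[H,\rho]] .
\label{Milburn}
\end{equation}
A coherence between levels with energy difference $\omega$ is multiplied by $e^{-i\omega t-\gamma t\omega^2/2}$. This factor is the average of $e^{-i\omega(t+\tau)}$ over the centred normal density $\mu(\tau)$ of variance $\gamma t$. The channel is therefore obtained by tracing out the environment $L^2(\mathbb R,d\tau)$ from the isometry
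\begin{equation}
V(\tau)=\sqrt{\mu(\tau)}\,e^{-iH(t+\tau)} .
\label{Vtau}
\end{equation}
A Fourier transform of the environment gives the equivalent form
\begin{equation}
V(k)=e^{-iHt}\varphi(k-H),\qquad \varphi(k)=(2\gamma t/\pi)^{1/4}e^{-\gamma tk^2}.
\label{Vk}
\end{equation}
The normal density $\varphi^2$ has the tail bound
\begin{equation}
\int_w^\infty\varphi(k)^2dk\le\tfrac12e^{-2\gamma tw^2}\qquad(w\ge0).
\label{tail}
\end{equation}

\section{Single Parameter Quantum Metrology}

After $\nu$ repetitions, a locally unbiased estimator of $\lambda$ has variance at least $1/(\nu F_Q)$. In terms of the eigenvalues $p_i$ and eigenvectors $|i\rangle$ of $\rho(t)$, the QFI is \cite{BC}
\begin{equation}
F_Q=2\sum_{p_i+p_j>0}\frac{|\langle i|\partial_\lambda\rho|j\rangle|^2}{p_i+p_j}.
\end{equation}
We study
\begin{equation}
F^*_\lambda(t)=\sup F_Q ,
\end{equation}
where the supremum runs over all real coefficients in Eq.~(\ref{H}) other than $\lambda$ and over all probe states. A probe may be entangled with an ancilla that does not evolve. As usual in local estimation, the couplings and the probe may depend on the working point but are held fixed in the derivative. As in Ref.~\cite{Singh}, one parameter is unknown at a time and the evolution is uninterrupted. From now on a dot denotes $\partial_\lambda$.

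\subsection{Purification Bound}

We use the standard bound \cite{FI,Escher1,DKG}
\begin{equation}
F_Q\le4\|\dot V-AV\|^2 ,
\label{pur}
\end{equation}
which holds for every probe and every bounded anti-Hermitian operator $A$ on the environment. Indeed, $e^{-(\lambda'-\lambda)A}V_{\lambda'}$ is another dilation of the channel at $\lambda'$, a pure state has QFI at most $4\|\dot\psi\|^2$, and a partial trace cannot increase the QFI. A Gaussian environment of this kind was used for phase diffusion in Ref.~\cite{Escher2}.

An unbounded $A$ is also allowed if it is defined and skew-symmetric on the finite-dimensional span of the environment vectors in $V$. If $\Pi$ projects on that span, the bounded operator $A\Pi-(A\Pi)^\dagger-\Pi A\Pi$ is anti-Hermitian and acts on $V$ in the same way.

Taking $A=0$ and using $\|\partial_\lambda e^{-iHu}\|\le g_1|u|$ gives the elementary bound
\begin{equation}
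F_Q\le4g_1^2(t^2+\gamma t).
\label{crude}
\end{equation}

\subsection{Two-Level Probes}

Consider two common eigenvectors of $H_0$ and $G$ whose $G$ eigenvalues differ by $d$ and whose energies differ by $\omega$, so that $\dot\omega=d$. An equal superposition of them evolves into a qubit state with Bloch length $\eta=e^{-x/2}$, where $x=\gamma t\omega^2$, and its azimuth advances by $\omega t$. For $\omega\ne0$ its QFI is
\begin{equation}
F_Q=\eta^2d^2t^2+\frac{\dot\eta^2}{1-\eta^2}=d^2\,\Phi(x),
\label{two}
\end{equation}
where
\begin{equation}
\Phi(x)=t^2e^{-x}+\gamma t\,\beta(x),\qquad \beta(x)=\frac{x}{e^x-1}.
\end{equation}
At a level crossing, $\omega=0$, the state stays pure and $F_Q=d^2t^2$ for all $t$ and $\gamma$. This value is attained by measuring in the equatorial direction perpendicular to the Bloch vector. Close to the crossing, $F_Q\to d^2(t^2+\gamma t)$. The extra term reflects the known discontinuity of the QFI at a change of rank \cite{Safranek}.

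\section{Results and Discussion}

We first solve the two-qubit problem, then treat chains of any length, and finally identify which fixed couplings give quadratic growth in time.

\subsection{Global Optimum for Two Qubits}

\noindent\textbf{Result 1.} \emph{Let $N=2$, let $\lambda=b$ or $D_z$, and put $s=16\gamma\lambda^2t$.}

\emph{(a) If $0<s\le\ln(5/3)$, then}
\begin{equation}
F^*_\lambda(t)=16\,t^2e^{-s}+16\,\gamma t\,\frac{s}{e^s-1}.
\label{R1a}
\end{equation}
\emph{For $b$ the maximum is attained at $J_x=J_y$ by $(|00\rangle+|11\rangle)/\sqrt2$. For $D_z$ it is attained at $J_x=-J_y$ by $(|01\rangle+|10\rangle)/\sqrt2$ and also by $|01\rangle$.}

\emph{(b) For all $t>0$,}
\begin{equation}
4(t^2+\gamma t)\le F^*_\lambda(t)\le4(t^2+\gamma t)\left(1+4e^{-s/8}\right)+\frac{2}{\lambda^2}.
\label{R1b}
\end{equation}
\emph{The single setting}
\begin{equation}
J_x=J_y=0,\qquad J_z=D_z-b,\qquad
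|\psi_*\rangle=\frac{|00\rangle}{\sqrt2}+\frac{|01\rangle-i|10\rangle}{2}
\label{setting}
\end{equation}
\emph{gives $F_Q=4t^2$ for each of the two parameters, for all $t$ and $\gamma$.}

\medskip
\noindent\emph{Attainment.} Each probe in (a) is a two-level probe with $d=4$ and $\omega=4\lambda$, so Eq.~(\ref{two}) gives $16\Phi(s)$. For $J_x=J_y=0$, the states $|00\rangle$ and $(|01\rangle-i|10\rangle)/\sqrt2$ have energies $J_z+2b$ and $-J_z+2D_z$. They cross at $J_z=D_z-b$, with $|d|=2$ for either parameter. This gives $F_Q=4t^2$ at the crossing, and the lower bound in Eq.~(\ref{R1b}) as $J_z$ approaches it.

\medskip
\noindent\emph{Reduction of the upper bounds.} Only one block of Eq.~(\ref{blocks}) depends on $\lambda$. We call it the active block and the other the spectator block. After a $\lambda$-independent shift of the energy, the active block is $\Omega\,\bm n\cdot\bm\sigma$, with $|\bm n|=1$, $\Omega=\sqrt{4\lambda^2+\kappa^2}$ and $\kappa=J_x\mp J_y$. Define
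\begin{equation}
q=\frac{4\lambda^2}{\Omega^2}\in(0,1],\qquad x=4\gamma t\Omega^2=\frac sq,\qquad \eta=e^{-x/2}.
\end{equation}
Then $\dot\Omega^2=4q$ and $|\dot{\bm n}|^2=4(1-q)/\Omega^2=q(1-q)/\lambda^2$.

Let $\zeta_E(\tau)=\sqrt{\mu(\tau)}\,e^{-iE(t+\tau)}$, and write $\zeta_\Omega=C-iS$ with real functions $C$ and $S$. On the active block $V=C-iS\,\bm n\cdot\bm\sigma$. If $A$ maps real functions of $\tau$ to real functions, then
\[
\dot V-AV=(\dot C-AC)-i\left[(\dot S-AS)\bm n+S\dot{\bm n}\right]\cdot\bm\sigma
\]
has the form $X=a_0-i\bm a\cdot\bm\sigma$ with real $a_0$ and $\bm a$. For such a matrix $X^\dagger X=a_0^2+|\bm a|^2$. On the spectator block $\dot V=0$. The blocks are orthogonal and $\bm n\cdot\dot{\bm n}=0$, so Eq.~(\ref{pur}) becomes
\begin{equation}
F_Q\le4\max\{R_{\rm a},R_{\rm s}\},\qquad
R_{\rm a}=\|\dot\zeta_\Omega-A\zeta_\Omega\|^2+|\dot{\bm n}|^2\|S\|^2,\qquad
R_{\rm s}=\sup_E\|A\zeta_E\|^2 .
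\label{red}
\end{equation}

\medskip
\noindent\emph{Upper bound in (a).} Put $p_\pm=(1\pm\eta)/2$ and introduce the real unit vectors
\[
\xi_+=\sqrt{\mu/p_+}\,\cos\Omega\tau,\qquad \xi_-=\sqrt{\mu/p_-}\,\sin\Omega\tau .
\]
Then $\zeta_\Omega=e^{-i\Omega t}(\sqrt{p_+}\,\xi_+-i\sqrt{p_-}\,\xi_-)$. By parity and normalization, the four vectors $\xi_\pm,\dot\xi_\pm$ are mutually orthogonal. We choose
\begin{equation}
A=a\left(|\xi_-\rangle\langle\xi_+|-|\xi_+\rangle\langle\xi_-|\right)
+\sum_\pm\left(|\dot\xi_\pm\rangle\langle\xi_\pm|-|\xi_\pm\rangle\langle\dot\xi_\pm|\right),
\qquad a=-\dot\Omega t\sqrt{1-\eta^2}.
\end{equation}
We show that both $R_{\rm a}$ and $R_{\rm s}$ are at most $4\Phi(s)$.

The sum in $A$ cancels the terms of $\dot\zeta_\Omega$ that contain $\dot\xi_\pm$. What remains has squared norm
\begin{equation}
\|\dot\zeta_\Omega-A\zeta_\Omega\|^2
=\frac{\dot\eta^2}{4(1-\eta^2)}+\dot\Omega^2t^2+a^2+2a\dot\Omega t\sqrt{1-\eta^2}=4q\,\Phi(x).
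\end{equation}
Also $\|S\|^2=(1-\eta)/2+\eta\sin^2\Omega t\le(1-\eta)/2+\eta\Omega^2t^2$. With $m(x)=2(1-e^{-x/2})/x$ we obtain
\begin{equation}
\tfrac14R_{\rm a}\le t^2\left[qe^{-x}+(1-q)e^{-x/2}\right]+\gamma t\left[q\beta(x)+(1-q)m(x)\right].
\label{Ra}
\end{equation}
The right side equals $\Phi(s)$ when $q=1$. For $q<1$, let $z=x-s>0$.

The first bracket in Eq.~(\ref{Ra}) is at most $e^{-s}$ exactly when $z\,e^{s/2}e^{-z/2}\le z+s(1-e^{-z})$. This holds because $e^{s/2}\le1+s$ in our range and $ze^{-z/2}\le1-e^{-z}$.

The second bracket is at most $\beta(s)$ exactly when
\begin{equation}
m(x)\le\beta(s)+s\,\frac{\beta(s)-\beta(x)}{z}.
\label{need}
\end{equation}
To prove this we use
\begin{equation}
\coth y-\frac{y}{\sinh^2y}=\frac{2}{\sinh^2y}\int_0^y\sinh^2u\,du\le\frac{2y}{3},
\label{hyp}
\end{equation}
which follows from $\sinh u\le(u/y)\sinh y$. Since $\beta(x)=(x/2)\coth(x/2)-x/2$, we have $\beta(s)\ge1-s/2$ and, by Eq.~(\ref{hyp}), $\beta'(x)\le x/6-1/2$. Moreover, $\tanh(x/4)\le x/4$ is equivalent to $m(x)\le4/(4+x)$. There are two cases.
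\begin{itemize}
\item For $x\le4$, the left side of Eq.~(\ref{need}) is at most $1-x/8$ and the right side is at least $1-sx/6$. This suffices because $s<3/4$.
\item For $x\ge4$, we have $m(x)\le1/2\le\beta(s)$, and $\beta(x)\le\beta(s)$ because $\beta$ is decreasing.
\end{itemize}
Hence $R_{\rm a}\le4\Phi(s)$ for every $\kappa$.

For the spectator block we use $R_{\rm s}\le\|A\|^2$ and $\|A\|\le|a|+\max_\pm\|\dot\xi_\pm\|$. Since $(1-e^{-x})/x$ is decreasing,
\[
a^2=4t^2s\,\frac{1-e^{-x}}{x}\le4t^2(1-e^{-s}).
\]
Before normalization, the vectors $\xi_\pm$ at frequencies $\Omega$ and $\Omega'$ have overlaps $e^{-\gamma t(\Omega^2+\Omega'^2)/2}$ times $\cosh(\gamma t\Omega\Omega')$ and $\sinh(\gamma t\Omega\Omega')$, respectively. Applying $\partial_\Omega\partial_{\Omega'}$ to the logarithm of the overlap at $\Omega'=\Omega$ gives $\|\partial_\Omega\xi_\pm\|^2$. With $y=x/4$,
\[
\|\dot\xi_+\|^2=\gamma t\,\dot\Omega^2\left(\tanh y+\frac{y}{\cosh^2y}\right),\qquad
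\|\dot\xi_-\|^2=\gamma t\,\dot\Omega^2\left(\coth y-\frac{y}{\sinh^2y}\right).
\]
Both are at most $2y\,\gamma t\,\dot\Omega^2=2\gamma ts$. The Cauchy--Schwarz inequality now gives
\begin{equation}
R_{\rm s}\le4\left(t\sqrt{1-e^{-s}}+\sqrt{\gamma ts/2}\right)^2
\le4\Phi(s)\left[\frac{1-e^{-s}}{e^{-s}}+\frac{s}{2\beta(s)}\right]
=4\Phi(s)\cdot\frac32(e^s-1).
\end{equation}
This is at most $4\Phi(s)$ when $e^s\le5/3$, which proves (a).

\medskip
\noindent\emph{Upper bound in (b).} We work in the representation (\ref{Vk}), where $\zeta_E=e^{-iEt}\varphi(k-E)$. For a real, bounded Lipschitz function $f(k)$, let $A_f=-(itf+f\partial_k+f'/2)$. This operator is skew-symmetric on Schwartz functions. Integration by parts, together with $(\ln\varphi)''=-2\gamma t$, gives
\begin{equation}
\|A_f\zeta_E\|^2=\int\left[(t^2+\gamma t)f^2+\tfrac14f'^2\right]\varphi(k-E)^2\,dk .
\label{ident}
\end{equation}
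Complex conjugation in the $\tau$ representation acts as $\psi(k)\mapsto\overline{\psi(-k)}$. It commutes with $A_f$ when $f$ is odd, so Eq.~(\ref{red}) then applies. Take
\[
f(k)=\tfrac12\dot\Omega\,\max\{-1,\min\{1,k/|\lambda|\}\}.
\]
Since $|f|\le1$ and $|f'|\le1/|\lambda|$, we have $R_{\rm s}\le t^2+\gamma t+1/(4\lambda^2)$.

For the active block, $\dot\zeta_\Omega-A_f\zeta_\Omega=A_{\dot\Omega-f}\,\zeta_\Omega$. The function $(\dot\Omega-f)^2$ is at most $1$ for $k\ge|\lambda|$ and at most $9$ elsewhere. Because $\Omega\ge2|\lambda|$, Eq.~(\ref{tail}) bounds the weight of the region $k<|\lambda|$ by $\frac12e^{-s/8}$. Finally, $|\dot{\bm n}|^2\|S\|^2\le1/(4\lambda^2)$. Thus
\[
R_{\rm a}\le(t^2+\gamma t)\left(1+4e^{-s/8}\right)+\frac1{2\lambda^2},
\]
which proves (b). \hfill$\square$

\medskip
At the working point of Ref.~\cite{Singh}, namely $\gamma=0.02$, $b=0.3$ and $D_z=0.5$, Eq.~(\ref{R1a}) holds for $t\le17.7$ in the case of $b$ and for $t\le6.38$ in the case of $D_z$. Both ranges contain the interval $t\le5$ used there. At $t=5$ the formula gives
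\[
F_b^*\simeq347.8,\qquad F_{D_z}^*\simeq269.4 .
\]
For the field, this shows that the Bell probe at $J_y=J_x$, close to the best point found numerically in Ref.~\cite{Singh}, is a global optimum.

For the DM coupling, the optimum lies outside the scanned region. Equation~(\ref{red}) with $A=0$ gives $F_Q\le16q(t^2+\gamma t)+4q(1-q)/\lambda^2$. For $J_x=1$ and $J_y\ge0.4$ we have $q\le1/2.96$, so every probe has $F_Q<140$ for $t\le5$. The choice $J_y=-J_x$ improves on this by a factor greater than $1.9$.

The couplings $J_x=J_y=0$ satisfy both optimality conditions in (a). In that window only the probe has to change between the two tasks, and at long times Eq.~(\ref{setting}) removes this difference as well. Some restriction on $s$ in (a) is unavoidable, since $16\Phi(s)<4(t^2+\gamma t)$ for $s\ge5/2$.

\subsection{Chains of Any Length}

At long times the two-qubit coefficient is $4$, compared with $16$ without decoherence. The next result explains this value and extends it to all $N$.

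\medskip
\noindent\textbf{Result 2.} \emph{(a) Let $H=H_0+\lambda G$ be any finite-dimensional Hamiltonian with the symmetry (\ref{sym}), with $\lambda\neq0$ and $\Delta>0$. For every probe, every $t>0$ and every $w>0$,}
\begin{equation}
\sqrt{F_Q}\le\Delta\,t+\frac{4w^2t}{\lambda^2\Delta}+\frac{4\pi g_1}{w}+2g_1\sqrt{\gamma t}+4g_1t\,e^{-\gamma tw^2}.
\label{R2a}
\end{equation}
\emph{The right side does not depend on $H_0$.}

\emph{(b) For the chain (\ref{H}) there are couplings and a probe with $F_Q=\Delta^2t^2$ for all $t$ and $\gamma$. Moreover,}
\begin{equation}
\Delta^2(t^2+\gamma t)\le F^*_\lambda(t)\le\Delta^2t^2+O(t^{3/2}),
\label{R2b}
\end{equation}
\emph{where the lower bound holds for all $t$ and the remainder refers to $t\to\infty$ at fixed $N$, $\lambda$ and $\gamma$. With $\vartheta=\pi/(2N+2)$,}
\begin{equation}
\Delta_b=2(N-1),\qquad
\Delta_{D_z}=\begin{cases}4(\csc\vartheta-\sin\vartheta-1),&N\text{ even},\\[2pt] 4(\cot\vartheta-1),&N\text{ odd}.\end{cases}
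\label{Deltas}
\end{equation}

\medskip
For $W>0$, let $\delta(W)$ be the largest value of $\langle\psi|G|\psi\rangle-\langle\phi|G|\phi\rangle$, where the unit vectors $\psi$ and $\phi$ lie in the spectral subspace of $H$ for a common interval $[k-W,k+W]$ and $k$ is arbitrary. We first bound $\delta(W)$ by symmetry and then bound the QFI by $\delta(W)$.

\medskip
\noindent\emph{Step 1: the symmetry limits the signal within an energy window.} We claim that
\begin{equation}
\delta(W)\le\Delta+\frac{W^2}{\lambda^2\Delta}.
\label{window}
\end{equation}
Take $\psi$ and $\phi$ as above and put $\chi=\Theta\phi$. Since $\Theta H\Theta^{-1}=H-2\lambda G$, both $\|(H-k)\psi\|$ and $\|(H-2\lambda G-k)\chi\|$ are at most $W$. The identity
\[
2\lambda\langle\chi|G|\psi\rangle=\langle\chi|(H-k)|\psi\rangle-\langle\chi|(H-2\lambda G-k)|\psi\rangle
\]
then gives $|\langle\chi|G|\psi\rangle|\le W/|\lambda|$.

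Let $c=\langle\psi|\chi\rangle$. We have
\begin{equation}
\langle\psi|G|\psi\rangle+\langle\chi|G|\chi\rangle-2\,{\rm Re}\left(c\,\langle\chi|G|\psi\rangle\right)\le(1-|c|^2)\,\Delta .
\end{equation}
For $|c|=1$ both sides vanish. For $|c|<1$ the left side is $1-|c|^2$ times the trace of $G$ over the plane spanned by $\psi$ and $\chi$. By Ky Fan's principle \cite{Fan}, the trace over any plane is at most $g_1+g_2$. Since $\langle\chi|G|\chi\rangle=-\langle\phi|G|\phi\rangle$, it follows that
\[
\langle\psi|G|\psi\rangle-\langle\phi|G|\phi\rangle\le(1-|c|^2)\Delta+2|c|\,W/|\lambda| .
\]
Maximizing over $|c|$ proves Eq.~(\ref{window}).

\medskip
\noindent\emph{Step 2: only the signal within a window accumulates.} We claim that
\begin{equation}
\sqrt{F_Q}\le t\,\delta(2w)+\frac{4\pi g_1}{w}+2g_1\sqrt{\gamma t}+4g_1t\,e^{-\gamma tw^2}.
\label{master}
\end{equation}
Let $G(u)=e^{iHu}Ge^{-iHu}$ and $K=\int_0^tG(u)\,du$, so that $\partial_\lambda e^{-iHt}=-ie^{-iHt}K$. In the representation (\ref{Vk}), let $A$ be multiplication by $-itf(k)$, with a real function $f$ chosen below. Then
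\begin{equation}
\dot V-AV=-ie^{-iHt}\left[K-tf(k)\right]\varphi(k-H)+e^{-iHt}\,\partial_\lambda\varphi(k-H).
\label{split}
\end{equation}
The function $\partial_\lambda\varphi(k-H)$ is the Fourier transform of $\sqrt{\mu(\tau)}\,\partial_\lambda e^{-iH\tau}$. The last term therefore has norm at most $g_1\sqrt{\gamma t}$.

Next we smooth $K$ with a band-limited filter, a standard device \cite{Hastings}. Let $p(v)$ be the squared modulus of the unitary Fourier transform of the function that equals $\sqrt{2/w}\cos(\pi E/w)$ for $|E|\le w/2$ and vanishes elsewhere. It is a probability density whose characteristic function vanishes outside $[-w,w]$. Its second moment is $\pi^2/w^2$, so $\int|v|\,p(v)\,dv\le\pi/w$. Define
\[
\widetilde K=\int p(v)\,e^{iHv}Ke^{-iHv}\,dv .
\]
This operator has no matrix elements between energies more than $w$ apart, and $\widetilde K/t$ is an average of the operators $G(u)$. Since $e^{iHv}Ke^{-iHv}=\int_v^{t+v}G(u)\,du$ differs from $K$ by at most $2g_1|v|$ in norm,
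\[
\|K-\widetilde K\|\le2\pi g_1/w .
\]

Let $Q_k$ and $P_k$ be the spectral projectors of $H$ on $[k-w,k+w]$ and $[k-2w,k+2w]$. Choose $f(k)$ as the midpoint between the extreme eigenvalues of $P_kGP_k$ on the range of $P_k$, and set $f(k)=0$ if $P_k=0$. This function is piecewise constant and satisfies $|f|\le g_1$. Because $P_k$ commutes with $H$, every $G(u)$ obeys $\|P_k[G(u)-f(k)]P_k\|\le\delta(2w)/2$. Hence
\[
\|[\widetilde K-tf(k)]Q_k\|=\|P_k[\widetilde K-tf(k)]P_kQ_k\|\le\tfrac12\,t\,\delta(2w).
\]
On the complement of $Q_k$ we use $\|\widetilde K-tf\|\le2g_1t$. For any unit vector $\psi$, Eq.~(\ref{tail}) gives
\[
\int\|(1-Q_k)\varphi(k-H)\psi\|^2\,dk\le e^{-2\gamma tw^2}.
\]
Since $\int\varphi(k-H)^2dk=1$, the triangle inequality applied to Eq.~(\ref{split}) yields
\[
\|\dot V-AV\|\le\tfrac12\,t\,\delta(2w)+\frac{2\pi g_1}{w}+g_1\sqrt{\gamma t}+2g_1t\,e^{-\gamma tw^2}.
\]
With Eq.~(\ref{pur}) this proves Eq.~(\ref{master}), and Eq.~(\ref{window}) then gives part (a).

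For $w=|\lambda|^{2/3}t^{-1/3}$, the second and third terms of Eq.~(\ref{R2a}) are $O(t^{1/3})$ and the last term tends to zero. Thus $\sqrt{F_Q}\le\Delta\,t+O(t^{1/2})$ uniformly in $H_0$, which is the upper bound in Eq.~(\ref{R2b}).

\medskip
\noindent\emph{Step 3: attainment.} By Sec.~III B, it is enough to find two common eigenvectors of $H_0$ and $G$ with $d=\Delta$ whose energies can be tuned through a crossing.

For the field, $g_1=N$ and $g_2=N-2$. Take $J_x=J_y$ and any $D_z$, so that $H_0$ commutes with $G_b$. The state $|0\cdots0\rangle$ has energy $(N-1)J_z+Nb$. In the sector $G_b=-(N-2)$, label the basis states by the position of the single $0$. There
\[
H=(N-1)J_z-(N-2)b+T-2J_z\,{\rm diag}(1,2,\dots,2,1),
\]
where the hopping matrix $T$ does not depend on $J_z$ or $b$. The lowest eigenvalue of the last two terms is continuous in $J_z$ and decreases strictly from $+\infty$ to $-\infty$. It therefore equals $2(N-1)b$ at one value of $J_z$. This is a crossing with $d=2(N-1)$.

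For the DM coupling, the Jordan--Wigner transformation \cite{LSM} turns $G_D$ into free fermions with nearest-neighbour hopping of modulus $2$. The mode energies are $4\cos[\pi j/(N+1)]$ for $j=1,\dots,N$, and $G_b=N-2n$, where $n$ is the fermion number. The eigenvalue $g_1$ is the sum of the positive mode energies, and $g_1-g_2$ is the smallest modulus of a mode energy. Summing the cosines gives
\[
g_1=2\csc\vartheta-2,\quad g_2=g_1-4\sin\vartheta\quad(N\text{ even}),\qquad
g_1=g_2=2\cot\vartheta-2\quad(N\text{ odd}).
\]
For the first state, fill all modes of nonnegative energy. For the second, fill all modes of negative energy, leaving out the one closest to zero if $N$ is even. These states have $G_D=g_1$ and $G_D=-g_2$, and the first contains one more fermion. For $J_x=J_y=J_z=0$ their energy difference is $D_z\Delta-2b$, so they cross at $b=D_z\Delta/2$. \hfill$\square$

\medskip
Without decoherence the optimum is $4g_1^2t^2$ \cite{Boixo}, which is $4N^2t^2$ for the field. Result 2 replaces $N$ by $N-1$ at long times, for every $\gamma>0$. The upper bound covers all time-reversal-invariant interactions, including arbitrary exchange tensors and DM vectors on any graph.

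A simple example shows where the lost spin goes. Couple all pairs of spins by an Ising interaction of strength $-b_0$ and prepare $|0\rangle\otimes(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. The two components differ in energy by $2(N-1)(b-b_0)$. The first spin supplies an exchange field that cancels the field at the working point $b_0$, and the other $N-1$ spins do the sensing. Result 2(a) shows that no interaction can supply this cancellation at a lower cost.

The interactions are essential. For $H=bG_b$ the state depends on $b$ only through a normal rotation angle with mean $bt$ and variance $b^2\gamma t$. The Fisher information of that angle gives $F_Q\le t/(\gamma b^2)+2/b^2$, however large $N$ is. Tuning the exchange anisotropy thus restores quadratic growth in both $N$ and $t$.

Equations~(\ref{crude}) and (\ref{R2b}) also give statements valid at every time:
\begin{equation}
4(N-1)^2\le\frac{F_b^*(t)}{t^2+\gamma t}\le4N^2,\qquad
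F^*_{D_z}(t)=16(\cot\vartheta-1)^2(t^2+\gamma t)\quad(N\text{ odd}).
\end{equation}
An odd chain suffers no loss because its zero mode can shift the energy without changing the signal.

\subsection{Fixed Couplings and Quantum Resources}

We finally ask which Hamiltonians give quadratic growth at all. Let $\Delta_H$ be the largest difference between two eigenvalues of $PGP$ on the range of $P$, maximized over the eigenprojectors $P$ of $H$.

\medskip
\noindent\textbf{Result 3.} \emph{For fixed couplings, the QFI maximized over probes satisfies $F_Q/t^2\to\Delta_H^2$ as $t\to\infty$. For $N=2$ and $b,D_z\ne0$, the limit is zero unless}
\begin{equation}
2|J_z|=\Omega_1+\Omega_2\qquad\text{or}\qquad2|J_z|=|\Omega_1-\Omega_2| .
\label{cross}
\end{equation}
\emph{On these surfaces it equals $16b^2/\Omega_1^2$ for the field and $16D_z^2/\Omega_2^2$ for the DM coupling.}

\medskip
For the upper bound, fix $w$ so that $4w$ is smaller than every gap between distinct energies. Then $\delta(2w)=\Delta_H$, and Eq.~(\ref{master}) applies.

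For the lower bound, suppose $\Delta_H>0$ and let $|\pm\rangle$ be eigenvectors of $PGP$ that realize it. The probe $\rho_0$ given by $(|+\rangle+|-\rangle)/\sqrt2$ is stationary, so $\partial_\lambda\rho(t)=\int_0^te^{u\mathcal L}(\partial_\lambda\mathcal L)\rho_0\,du$. The observable $Y=i|+\rangle\langle-|-i|-\rangle\langle+|$ is conserved and has unit variance. Both $Y$ and $\rho_0$ commute with $H$, so the terms of $\partial_\lambda\mathcal L$ proportional to $\gamma$ do not contribute to $\partial_\lambda\langle Y\rangle$. Thus
\[
|\partial_\lambda\langle Y\rangle|=t\,|{\rm Tr}(Y[G,\rho_0])|=\Delta_H\,t ,
\]
and $F_Q\ge(\partial_\lambda\langle Y\rangle)^2/{\rm Var}\,Y=\Delta_H^2t^2$.

For two qubits, a degeneracy must pair one level from each block, which is condition (\ref{cross}). The eigenvalues of $PGP$ are then $\pm4\lambda/\Omega$ and $0$, with $\Omega=\Omega_1$ for $b$ and $\Omega=\Omega_2$ for $D_z$. \hfill$\square$

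\medskip
That a crossing is sufficient for quadratic growth agrees with the criterion of Ref.~\cite{LY}. Result 3 adds necessity and the exact coefficient. For the parameters $J_x=1$, $0.4\le J_y\le1$, $J_z=0.2$, $b=0.3$ and $D_z=0.5$ of Ref.~\cite{Singh}, we have $\Omega_2-\Omega_1>0.8>2J_z$. Hence $F_Q/t^2\to0$ for every probe, and the advantage of the setting (\ref{setting}) grows without bound in time. Exact tuning is not required. By Eq.~(\ref{two}), a detuning $|\omega|\le(\gamma t)^{-1/2}$ retains at least a fraction $1/e$ of the QFI.

These solutions also clarify the role of quantum resources. The optimal probe $|\psi_*\rangle$ is stationary, with concurrence $1/2$, $l_1$-norm coherence $\sqrt2+1/2$ and zero entropy at all times, while its QFI grows as $4t^2$. In the window of Result 1(a), a product state and a Bell state are equally optimal for $D_z$. No function of these three quantities can therefore determine the QFI, in line with the numerical observations of Ref.~\cite{Singh}.

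\section{Conclusion}

We have optimized field and DM sensing under intrinsic decoherence over all couplings and probe states. For two qubits the optimum is given exactly by Eq.~(\ref{R1a}) when $16\gamma\lambda^2t\le\ln(5/3)$, and it is $4(t^2+\gamma t)+O(1)$ at long times. A single setting attains the leading long-time term for both parameters. For longer chains the optimal coefficient of $t^2$ is the squared sum of the two largest eigenvalues of the signal operator, which is $4(N-1)^2$ for a magnetic field.

The results concern local estimation of one parameter, with uninterrupted evolution at a given nonzero value of that parameter. They do not imply joint estimation, since the probe (\ref{setting}) senses only $b-D_z$. An external bias that cancels the signal Hamiltonian \cite{YF,FB} and fast error-correcting gates \cite{DCS,Zhou} are additional resources that lie outside these bounds. The exact finite-time optimum remains open outside the window of Result 1(a) and the case of DM sensing with odd chains. In those remaining cases we have given two-sided bounds.

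\end{document}
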